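\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=blue,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{A short proof that the matrix $A_2$ conjecture fails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 42B35, 47A30}
\keywords{matrix weights, Hilbert transform, commutator, Cantor measure}

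\begin{abstract}
We give a short elementary proof of the theorem of Domelevo, Petermichl, Treil
and Volberg that the norm of the Hilbert transform in $L^2(W)$ can be as large
as $c[W]_{\bA_2}^{3/2}$. The $2\times2$ weight $W$ is written in closed form in
terms of one scalar function, the convolution of a power weight with a Cantor
measure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{45pt}\setlength{\leftmargin}{55pt}}
\item[$I$, $|I|$] a bounded closed interval of positive length, and its length;
\item[$f(I)$] the integral $\int_I f(x)\dd x$ of a weight $f$;
\item[$\la f\ra_I$] the mean value $|I|^{-1}\int_I f(x)\dd x$;
\item[$f*\mu$] the function $x\mapsto\int f(x-t)\dd\mu(t)$;
\item[$\bI$] the identity matrix;
\item[$\Pb$, $\Ex$] probability and expectation.
\end{list}

\section{Definitions and main result}

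Let $W$ be a matrix weight on $\R$, that is, a locally integrable function whose
values are almost everywhere positive definite $d\times d$ matrices. The norm of
the space $L^2(W)$ and the $\bA_2$ characteristic of $W$ are given by
\[
\|f\|_{L^2(W)}^2:=\int_\R \bigl(W(x)f(x),f(x)\bigr)\dd x,
\qquad
[W]_{\bA_2}:=\sup_I\bigl\|\la W\ra_I^{1/2}\la W^{-1}\ra_I^{1/2}\bigr\|^2 .
\]
The supremum is over all intervals. The Hilbert transform
\[
\HT f(x):=\frac1\pi\lim_{\eta\to0}\int_{|x-y|>\eta}\frac{f(y)}{x-y}\dd y
\]
acts on vector functions coordinatewise. For $f\in L^1(\R)$ the limit exists
almost everywhere \cite[Chapter 3]{Duo}. This classical fact is the only result
that we use without proof.

According to the matrix $\bA_2$ conjecture, the norm of $\HT$ in $L^2(W)$ should
be at most $C[W]_{\bA_2}$. Domelevo, Petermichl, Treil and Volberg refuted it in
\cite[Theorem~1.1]{DPTV}. We give a new proof of their theorem, with explicit
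constants.

\begin{thm}\label{t:main}
For every $Q\ge8$ there are a $2\times2$ matrix weight $W$ with real entries and
$[W]_{\bA_2}\le Q$, and a nonzero function $g\in L^2(W)$, $g\colon\R\to\R^2$,
such that
\[
\|\HT g\|_{L^2(W)}\ge\frac{Q^{3/2}}{1300}\,\|g\|_{L^2(W)} .
\]
\end{thm}

For $1\le Q<8$ the same conclusion holds with $W=\bI$, since $\HT$ is an isometry
of $L^2$. The weight $W\oplus\bI$ gives the result in any dimension $d>2$.

\section{Introduction}

\subsection{Motivation}
Boundedness of $\HT$ in $L^2(W)$ expresses the positivity of the angle between
the past and the future of a multivariate stationary process with spectral
density $W$. It also governs the invertibility of block Toeplitz operators; see
\cite{TV,DPTV}. Theorem~\ref{t:main} says that the quantitative side of these
questions changes as soon as $d=2$, and it is desirable to have an example in
which the reason can be seen directly.

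\subsection{Scalar history}
For $d=1$, Hunt, Muckenhoupt and Wheeden \cite{HMW} showed that $\HT$ is bounded
exactly for $A_2$ weights. The bound is linear in the characteristic. This is
due to Petermichl \cite{P}, and to Hyt\"onen \cite{Hy} for general
Calder\'on--Zygmund operators.

\subsection{Vector history}
Treil and Volberg \cite{TV} extended the theorem of \cite{HMW} to matrix weights.
After the estimate in \cite{BPW}, which had an extra logarithm, Nazarov,
Petermichl, Treil and Volberg \cite{NPTV} proved the upper bound
$C[W]_{\bA_2}^{3/2}$. So the exponent in Theorem~\ref{t:main} is optimal.

The proof in \cite{DPTV} builds a dyadic weight by alternating rotations and
stretchings, estimates paraproducts and Haar shifts from below, and reaches the
Hilbert transform by remodeling. Jiao, Quan, Wu and Xie \cite{JQWX} carried this
scheme over to $L^p$. The Poisson characteristic is treated in \cite{DKPTV}.

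The work closest to ours is that of Bu, Yang and Yuan \cite{BYY1,BYY2}, who
dispensed with dyadic models and remodeling. Their weight has a triangular
factorization. Its diagonal entries are defined layer by layer according to the
distance from a Cantor set, and its off-diagonal entry involves a nondecreasing
function given by a series over the gaps of that set. The lower bound for $\HT$
comes from a commutator with a nonnegative kernel. Their results cover all
$1<p<\infty$, a large class of convolution operators, and weak type estimates.
We do not attempt this generality.

\subsection{The idea of the proof}
We use a weight with the quadratic form
\begin{equation}\label{e:form}
(Wv,v)=w^{-1}v_1^2+w\,(v_2-bv_1)^2,\qquad v\in\R^2,
\end{equation}
where $w$ is a scalar weight and $b$ is increasing. For $g=(u,bu)$ the second
term vanishes. For $\HT g$ it contains the commutator $b\HT u-\HT(bu)$, whose
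kernel is positive. The link between triangular weights and commutators goes back
at least to \cite{GPTV} and is developed in \cite{IPT}. Its use for
Theorem~\ref{t:main}, together with a Cantor set and a monotone $b$, is due to
\cite{BYY1,BYY2}.

Even for $\HT$ and $p=2$, the construction of \cite{BYY1} requires an estimate
for the oscillation of the monotone function, summation over the layers, and a
case analysis of the position of an interval relative to the Cantor set. We
remove these steps by two choices.
\begin{enumerate}
\item We make $\det W=1$ and $b'=\lambda w$ with a constant $\lambda$. The
$\bA_2$ expression on every interval is then given by an identity
(Lemma~\ref{l:identity}). The same choice turns the lower bound into the mean
inverse diameter of three random points (Lemma~\ref{l:commutator}).
\item We take for $w$ the convolution of a power weight with a Cantor measure.
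The two upper bounds required of $w$ are stable under translation and averaging.
One of them is inherited from the power weight and the other from the Cantor
measure (Lemma~\ref{l:w}).
\end{enumerate}
The $\bA_2$ condition allows $\lambda$ to be of order $Q^{1/2}$, and about $Q$
scales contribute equally to the mean inverse diameter. This accounts for the
exponent $3/2$.

\section{Preliminaries}

The three facts in this section are standard. The determinant of averages in the
first one also plays a central role in the work of Bessonov and Denisov on
canonical systems \cite{BD}.

\subsection{Weights of determinant one}

\begin{lm}\label{l:det}
If $W$ is a $2\times2$ matrix weight and $\det W=1$ a.e., then
\[
\bigl\|\la W\ra_I^{1/2}\la W^{-1}\ra_I^{1/2}\bigr\|^2=\det\la W\ra_I .
\]
\end{lm}

\begin{proof}
On $2\times2$ matrices the adjugate is a linear map, and $W^{-1}=\adj W$. Hence
$\la W^{-1}\ra_I=\adj\la W\ra_I=(\det\la W\ra_I)\,\la W\ra_I^{-1}$, and the matrix
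inside the norm is $(\det\la W\ra_I)^{1/2}\,\bI$.
\end{proof}

\subsection{The Cantor measure}
Let $\mu$ be the distribution of
\[
X:=\sum_{j\ge1}\xi_j4^{-j}\in[0,1],
\]
where the digits $\xi_j$ are independent and take the values $0$ and $3$ with
probability $1/2$ each. The first $n$ digits place $X$ in one of $2^n$ intervals
of \emph{generation $n$}. These have length $4^{-n}$ and measure $2^{-n}$, and
their mutual distances are at least $2\cdot4^{-n}$.

\begin{lm}\label{l:mu}
For every interval $I$ we have $\mu(I)\le(2|I|)^{1/2}$.
\end{lm}

\begin{proof}
Take the least $n\ge0$ with $4^{-n}\le2|I|$. Either $n=0$ or $|I|<2\cdot4^{-n}$,
so $I$ meets at most one interval of generation $n$. Thus
$\mu(I)\le2^{-n}\le(2|I|)^{1/2}$.
\end{proof}

\subsection{The power weight}
For $0<\e\le1/2$ put
\begin{equation}\label{e:k}
k(x):=\frac\e2\,|x|^{\e-1},\qquad\text{so that}\qquad
\int_{-r}^rk(x)\dd x=r^\e\quad(r>0).
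\end{equation}
In particular, $k_0:=k\1_{[-1,1]}$ is a probability density.

\begin{lm}\label{l:k}
For every interval $I$ and every $x\in I$ we have $\la k\ra_I\le(2/\e)\,k(x)$.
\end{lm}

\begin{proof}
By symmetry let $I=[a,r]$ with $|a|\le r$. If $a\ge0$, then
$\la k\ra_I\le\la k\ra_{[0,r]}$ because $k$ decreases on $(0,r]$. If $a<0$, then
$|I|\ge r$ and $k(I)\le r^\e$. Either way
$\la k\ra_I\le r^{\e-1}=(2/\e)k(r)\le(2/\e)k(x)$.
\end{proof}

\section{Construction of the weight}

Fix $0<\e\le1/2$ and $\lambda>0$. In the end we will take $\e=4/Q$ and
$\lambda=Q^{1/2}/2$. Define the scalar functions
\[
w:=k*\mu,\qquad u:=k_0*\mu,\qquad b(x):=\lambda\int_0^xw(t)\dd t,
\]
and then the weight and the test function
\begin{equation}\label{e:W}
W:=\begin{pmatrix}w^{-1}+b^2w&-bw\\-bw&w\end{pmatrix},
\qquad
g:=\begin{pmatrix}u\\ bu\end{pmatrix}.
\end{equation}

The function $u$ is a probability density supported in $[-1,2]$. It is the
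density of $X+Y$, where $Y$ is independent of $X$ and has density $k_0$. We have
$u\le w\le u+\e/2$ and $w(x)\ge k(|x|+1)$. So $w$ is locally integrable, $w^{-1}$
is locally bounded, and $b$ is continuous and increasing.

It follows that $W$ is locally integrable and that $g$ is integrable. The
quadratic form of $W$ is \eqref{e:form}, so $W$ is a matrix weight, and
$\det W=1$ a.e. By \eqref{e:form},
\begin{equation}\label{e:g}
0<\|g\|_{L^2(W)}^2=\int\frac{u^2}{w}\dd x\le\int u\dd x=1 .
\end{equation}

\section{Lower bound for the Hilbert transform}

Let $Z_1,Z_2,Z_3$ be independent random points with density $u$, and let
$D:=\max_iZ_i-\min_iZ_i$ be the diameter of the triple.

\begin{lm}\label{l:commutator}
We have $\displaystyle\|\HT g\|_{L^2(W)}\ge\frac{\lambda}{3\pi}\,\Ex\,D^{-1}$.
\end{lm}

\begin{proof}
Put $F:=b\HT u-\HT(bu)$. Since $b$ increases, monotone convergence gives, for
almost every $x$,
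\[
F(x)=\frac1\pi\int\frac{|b(x)-b(y)|}{|x-y|}\,u(y)\dd y .
\]
By \eqref{e:form}, the inequality $w\ge u$, and the Cauchy--Schwarz inequality for
the probability measure $u\dd x$,
\[
\|\HT g\|_{L^2(W)}\ge\Bigl(\int F^2w\dd x\Bigr)^{1/2}\ge\int Fu\dd x .
\]
Now $|b(x)-b(y)|$ is at least $\lambda$ times the integral of $u$ between $x$ and
$y$. Therefore
\[
\int Fu\dd x\ge\frac\lambda\pi
\iiint\limits_{z\text{ between }x\text{ and }y}
\frac{u(x)u(y)u(z)}{|x-y|}\dd x\dd y\dd z .
\]
On the domain of integration $|x-y|$ is the diameter of $\{x,y,z\}$. Each of the
three variables can be the middle one, so by symmetry the triple integral equals
$\frac13\Ex D^{-1}$.
\end{proof}

\begin{lm}\label{l:diam}
We have $\displaystyle\Ex\,D^{-1}\ge\frac1{17\e}$.
\end{lm}

\begin{proof}
Write $Z_i=X_i+Y_i$, where the $X_i$ are copies of $X$, the $Y_i$ are copies of
$Y$, and all six variables are independent. Let $n\ge0$. The points $X_1,X_2,X_3$
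have the same first $n$ digits with probability $4^{-n}$. By \eqref{e:k}, all
three $|Y_i|$ are at most $4^{-n}$ with probability $4^{-3n\e}$. When both events
occur, $D\le3\cdot4^{-n}$. Hence
\[
\Pb(D\le3\cdot4^{-n})\ge4^{-n}\,64^{-n\e}.
\]
The sum of the numbers $4^n$, $n\ge0$, that do not exceed $3/D$ is at most $4/D$.
Taking expectations, we get
\[
4\,\Ex D^{-1}\ge\sum_{n\ge0}4^n\,\Pb(D\le3\cdot4^{-n})
\ge\frac1{1-64^{-\e}}\ge\frac1{\e\ln64}.
\]
Finally, $4\ln64<17$.
\end{proof}

\section{Tracking the \texorpdfstring{$\bA_2$}{A2} constant}

\begin{lm}\label{l:identity}
For every interval $I$,
\[
\bigl\|\la W\ra_I^{1/2}\la W^{-1}\ra_I^{1/2}\bigr\|^2
=\la w\ra_I\la w^{-1}\ra_I+\frac{\lambda^2}{12}\,\frac{w(I)^4}{|I|^2}.
\]
\end{lm}

\begin{proof}
By Lemma~\ref{l:det} and \eqref{e:W}, the left side equals
\[
\la w\ra_I\la w^{-1}\ra_I+\bigl(\la w\ra_I\la b^2w\ra_I-\la bw\ra_I^2\bigr).
\]
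Substitute $s=b(x)$, $\mathrm{d}s=\lambda w\dd x$. The image $J$ of $I$ is an
interval of length $\lambda w(I)$, and the expression in parentheses becomes
\[
\frac1{\lambda^2|I|^2}
\Bigl(|J|\int_Js^2\dd s-\Bigl(\int_Js\dd s\Bigr)^2\Bigr)
=\frac{|J|^4}{12\lambda^2|I|^2}
=\frac{\lambda^2}{12}\,\frac{w(I)^4}{|I|^2}. \qedhere
\]
\end{proof}

\begin{lm}\label{l:w}
For every interval $I$,
\[
\la w\ra_I\la w^{-1}\ra_I\le2/\e,\qquad w(I)\le3\,(|I|/2)^{1/2}.
\]
\end{lm}

\begin{proof}
For $x\in I$, Lemma~\ref{l:k} gives
\[
\la w\ra_I=\int\la k\ra_{I-t}\dd\mu(t)\le\frac2\e\int k(x-t)\dd\mu(t)
=\frac2\e\,w(x).
\]
Dividing by $w(x)$ and averaging over $I$ proves the first inequality.

Next, Lemma~\ref{l:mu} gives
\[
u(I)=\int\mu(I-y)\,k_0(y)\dd y\le(2|I|)^{1/2}=2\,(|I|/2)^{1/2}.
\]
Since $\e\le1/2$, we have $0\le k(x)-k_0(x)\le\frac14|x|^{-1/2}$. The integral of
$\frac14|x|^{-1/2}$ over a translate of $I$ is largest when the translate is
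centered at $0$, and then it equals $(|I|/2)^{1/2}$. So the integral of
$w-u=(k-k_0)*\mu$ over $I$ is at most $(|I|/2)^{1/2}$. Adding the two bounds
proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $Q\ge8$, take $\e=4/Q$ and $\lambda=Q^{1/2}/2$ in \eqref{e:W}. By
Lemmas~\ref{l:identity} and~\ref{l:w},
\[
[W]_{\bA_2}\le\frac2\e+\frac{\lambda^2}{12}\cdot\frac{81}4
\le\frac2\e+2\lambda^2=Q .
\]
By Lemmas~\ref{l:commutator} and~\ref{l:diam} and by \eqref{e:g}, the function $g$
is a nonzero element of $L^2(W)$ and
\[
\|\HT g\|_{L^2(W)}\ge\frac{\lambda}{51\pi\e}=\frac{Q^{3/2}}{408\pi}
\ge\frac{Q^{3/2}}{1300}\,\|g\|_{L^2(W)}. \qedhere
\]
\end{proof}

\begin{rem}
The test function can also be taken bounded. Replace $u$ by $\min(u,m)$ in the
definition of $g$, keeping $W$ unchanged. Then \eqref{e:g} still holds, and the
corresponding commutators increase to $F$ as $m\to\infty$. Since $408\pi<1300$,
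the conclusion of the theorem holds for large $m$.
\end{rem}

\end{document}
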